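# Cosilting objects are pure-injective

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every cosilting object in a compactly generated triangulated category, or in the derived category of a Grothendieck category, is pure-injective. This answers an open question in silting theory and removes the boundedness hypotheses from theorems of Bazzoni, Šťovíček and Marks–Vitória. It follows that the heart of a smashing, left nondegenerate t-structure on such a category is a Grothendieck category as soon as it has an injective cogenerator. In the enhanced setting we also show that a t-structure with a right adjacent co-t-structure is compatible with filtered colimits. These results hold in ZFC. In contrast, the statement "every locally presentable abelian category with enough injectives is a Grothendieck category" holds if $0^\sharp$ does not exist, and fails if there is a strongly compact cardinal.

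## 1. Introduction

### The problem

Parra and Saorín [PaS] proved that the heart of the Happel–Reiten–Smalø t-structure of a torsion pair in a Grothendieck category is again Grothendieck exactly when the torsionfree class is closed under direct limits. The general problem behind their theorem is to decide which t-structures have Grothendieck hearts. A necessary condition is that the heart have an injective cogenerator. We show that in the standard settings this condition is sufficient.

We first fix terminology. Write $X^{(I)}$ and $X^I$ for the copower and the power of an object $X$. Write $\eta\colon X^{(I)}\to X^I$ for the canonical map, $\nabla\colon X^{(I)}\to X$ for the summation map, and $\iota_i\colon X\to X^I$ for the coordinate inclusions.

An object $Y$ is **pure-injective** if for every set $I$ there is a map $s\colon Y^I\to Y$ with $s\iota_i=1_Y$ for all $i$, that is, with $s\eta=\nabla$. This is the definition used in [CS, SS]. In a compactly generated triangulated category it agrees with the usual one [K, Theorem 1.8].

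Let $\mathcal T$ be a triangulated category with products and coproducts. A t-structure $(\mathcal T^{\le0},\mathcal T^{\ge0})$ is **smashing** if $\mathcal T^{\ge0}$ is closed under coproducts, and **left nondegenerate** if $\bigcap_n\mathcal T^{\le n}=0$. For $C\in\mathcal T$ put
$${}^{\perp_{>0}}C=\{X:\operatorname{Hom}(X,C[n])=0\text{ for all }n>0\},$$
and define ${}^{\perp_{\le0}}C$ similarly.

The object $C$ is **cosilting** [PV, NSZ] if there is a t-structure with $\mathcal T^{\le-1}={}^{\perp_{\le0}}C$ and $\mathcal T^{\ge0}={}^{\perp_{>0}}C$. It is **partial cosilting** [La] if there is a t-structure with $C\in\mathcal T^{\ge0}={}^{\perp_{>0}}C$. Every cosilting object is partial cosilting.

### What was known

In a compactly generated category, the heart of a cosilting object $C$ is Grothendieck if and only if $C$ is pure-injective. This is due to Angeleri Hügel, Marks and Vitória [AMV]; see also [NSZ]. Laking [La] and Saorín–Šťovíček [SS] extended this criterion and related it to the homotopically smashing t-structures of [SSV].

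Pure-injectivity was known to be automatic for:

- 1-cotilting modules (Bazzoni [B]);
- $n$-cotilting modules (Šťovíček [St]);
- cosilting objects of $\mathbf D(R)$ that are bounded complexes of injective modules (Marks–Vitória [MV, Proposition 3.10]);
- 1-cotilting objects in Grothendieck categories (Čoupek–Šťovíček [CS]), and the corresponding two-term cosilting case (Parra–Saorín–Virili [PSV]).

All of these results assume boundedness. Whether every cosilting object is pure-injective has remained open, even in $\mathbf D(R)$; the question is recorded, for example, in [V].

### New results

Say that $\mathcal T$ is **cogenerated by pure-injectives** if every nonzero object has a nonzero map to a pure-injective object. This holds for every compactly generated category, and for $\mathbf D(\mathcal G)$ whenever $\mathcal G$ is a Grothendieck category (Lemma 3.1).

**Theorem A.** *Let $\mathcal T$ be a triangulated category with products and coproducts that is cogenerated by pure-injectives. Then every partial cosilting object of $\mathcal T$ is pure-injective, and its heart satisfies AB5.*

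No enhancement of $\mathcal T$ is needed. The hypothesis is also necessary: a category containing a pure-injective cosilting object is cogenerated by the shifts of that object.

**Theorem B.** *Let $\mathcal T$ be compactly generated, or the derived category of a Grothendieck category. For a smashing, left nondegenerate t-structure with heart $\mathcal H$, the following are equivalent:*

1. *$\mathcal H$ is a Grothendieck category.*
2. *$\mathcal H$ has an injective cogenerator.*
3. *The t-structure is given by a partial cosilting object.*

*If $\mathcal T$ is the homotopy category of a presentable stable $\infty$-category, they are also equivalent to:*

4. *$\mathcal T^{\ge0}$ is closed under filtered colimits.*

For a Happel–Reiten–Smalø t-structure, (1)⇔(4) is the theorem of [PaS]. In the compactly generated case that equivalence is [La, Theorem 4.6]. The new content is that (2) or (3) alone suffices.

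Saorín and Šťovíček proved that in a compactly generated category a t-structure with definable coaisle has a right adjacent co-t-structure [SS, Theorem 1.4]. For enhanced categories we prove the converse, with no nondegeneracy assumption.

**Theorem C.** *Let $\mathcal T$ be the homotopy category of a presentable stable $\infty$-category, and suppose that $\mathcal T$ is cogenerated by pure-injectives. If a t-structure on $\mathcal T$ has a right adjacent co-t-structure, then $\mathcal T^{\ge0}$ is closed under filtered colimits and the heart is Grothendieck. If $\mathcal T$ is compactly generated, then $\mathcal T^{\ge0}$ is moreover definable.*

One may ask whether the ambient triangulated category matters. Grothendieck categories are locally presentable and have enough injectives. Does the converse hold? As far as I know, this question is due to Positselski.

**Theorem D.**

1. *If $0^\sharp$ does not exist, for instance if $V=L$, then every locally presentable abelian category with enough injectives is a Grothendieck category.*
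2. *If there is a strongly compact cardinal, then there is a locally presentable abelian category $\mathcal A$ that has a projective generator and an injective cogenerator $E$, but is not AB5. The object $E$ is a cosilting object of the well generated category $\mathbf D(\mathcal A)$, and it is not pure-injective.*

So, if strongly compact cardinals are consistent, the converse is independent of ZFC, and Theorem A cannot be proved in ZFC for all well generated categories.

### Method

Suppose that the map from a coproduct to the product has a nonzero kernel $K$ in the heart. A counting argument shows that $K$ is the target of an epimorphism in the heart that is killed by every map to a pure-injective object of $\mathcal T$. The kernel of this epimorphism is an object of the same kind, so the step can be repeated forever. A map from $K$ to a pure-injective object then factors through an object of $\bigcap_n\mathcal T^{\le n}=0$, which is a contradiction.

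Counting with almost disjoint families goes back to Hunter [H] and is used in [B, St]. Here it is carried out inside the heart, and the infinite iteration removes the need for a bound on injective dimension.

## 2. A counting argument in abelian categories

In an additive category with coproducts, call a map $L\to\coprod_iX_i$ **invisible** if its composite with each projection onto an $X_i$ is zero.

A complete and cocomplete abelian category satisfies Mitchell's condition $\mathrm C_2$ if all canonical maps $\coprod X_i\to\prod X_i$ are monomorphisms. Equivalently, all invisible maps are zero. AB5 implies $\mathrm C_2$, and we use the following converse.

**Theorem 2.1** (Positselski–Šťovíček [PoS1]). *A complete and cocomplete abelian category that satisfies $\mathrm C_2$ and has an injective cogenerator satisfies AB5.*

**For the rest of this section, $\mathcal A$ is a complete and cocomplete abelian category with enough injectives that does not satisfy $\mathrm C_2$.**

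Coproducts in $\mathcal A$ are exact. Indeed, given monomorphisms $X_i\to X_i'$, an embedding of $\coprod X_i$ in an injective object factors through $\coprod X'_i$.

Let $\theta$ be the least cardinality of a family whose coproduct receives a nonzero invisible map. It is infinite. Define
$$\mathcal N=\{K\in\mathcal A:\text{ there is an invisible monomorphism }K\to M^{(\theta)}\text{ for some }M\in\mathcal A\}.$$
For a subset $J$ of an index set, $e_J$ denotes the idempotent of a power or copower that projects onto the coordinates in $J$.

**Lemma 2.2.**

(a) *If $k\colon K\to M^{(\theta)}$ is invisible and $J\subseteq\theta$ has $|J|<\theta$, then $e_Jk=0$.*

(b) *$\mathcal N$ contains a nonzero object and is closed under subobjects and copowers.*

(c) *$\theta$ is regular.*

*Proof.* (a) The composite $K\to M^{(\theta)}\to M^{(J)}$ is invisible, so it is zero by the minimality of $\theta$.

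(b) Take a nonzero invisible map $L\to\coprod_{\alpha<\theta}X_\alpha$ and put $M=\coprod_\alpha X_\alpha$. The inclusions $X_\alpha\to M$ give a split monomorphism $\coprod_\alpha X_\alpha\to M^{(\theta)}$. The image of $L$ in $M^{(\theta)}$ is a nonzero object of $\mathcal N$.

Closure under subobjects is clear. If $k\colon K\to M^{(\theta)}$ is an invisible monomorphism, then
$$k^{(I)}\colon K^{(I)}\longrightarrow (M^{(\theta)})^{(I)}\cong(M^{(I)})^{(\theta)}$$
is a monomorphism, because coproducts are exact. Its $\alpha$-th component is the copower of the $\alpha$-th component of $k$, so it is zero.

(c) Suppose that $\theta$ is the disjoint union of fewer than $\theta$ sets $J_\xi$, each of size less than $\theta$. By (a), a nonzero invisible map to $M^{(\theta)}$ is also invisible as a map to $\coprod_\xi M^{(J_\xi)}$. This contradicts the minimality of $\theta$. ∎

**Proposition 2.3.** *Let $K\in\mathcal N$ and let $E$ be injective. There is a set $I$ such that every map $g\colon K^I\to E$ satisfies $g\iota_i=0$ for some $i\in I$.*

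*Proof.* Fix an invisible monomorphism $k\colon K\to M^{(\theta)}$. Choose a cardinal $\lambda_0\ge\max(\theta,|\operatorname{Hom}(M,E)|)$. Put $\lambda_{\alpha+1}=2^{\lambda_\alpha}$, take suprema at limit ordinals, and let $\lambda=\sup_{\alpha<\theta}\lambda_\alpha$. Define
$$S=\{(\alpha,B):\alpha<\theta,\ B\subseteq\lambda_\alpha\},\qquad I=\{A:A\subseteq\lambda\}.$$
Then $|S|=\lambda$ and $|I|=2^\lambda$, and
$$|\operatorname{Hom}(M^{(S)},E)|=|\operatorname{Hom}(M,E)|^\lambda\le 2^\lambda.\tag{1}$$

For $A\in I$, the injection $\theta\to S$ given by $\alpha\mapsto(\alpha,A\cap\lambda_\alpha)$ defines a coordinate inclusion and a coordinate projection
$$u_A\colon M^{(\theta)}\to M^{(S)},\qquad p_A\colon M^{(S)}\to M^{(\theta)}.$$
We have $p_{A'}u_A=e_J$, where $J=\{\alpha:A\cap\lambda_\alpha=A'\cap\lambda_\alpha\}$. If $A\ne A'$, then $J$ is bounded in $\theta$, so $p_{A'}u_Ak=0$ by Lemma 2.2(a). Also $p_Au_Ak=k$. Hence the map $p=(p_A)_{A\in I}\colon M^{(S)}\to(M^{(\theta)})^I$ satisfies
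$$p\,u_A\,k=k^I\iota_A\qquad\text{for all }A\in I.\tag{2}$$

Suppose that $g\colon K^I\to E$ has $g\iota_A\neq0$ for all $A\in I$. The map $k^I$ is a monomorphism and $E$ is injective. So for each $Z\subseteq I$ we can choose $g_Z\colon (M^{(\theta)})^I\to E$ with $g_Zk^I=ge_Z$. Put $h_Z=g_Zp$. By (2),
$$h_Zu_Ak=ge_Z\iota_A,$$
and this is nonzero exactly when $A\in Z$. Thus the maps $h_Z\colon M^{(S)}\to E$ are pairwise distinct. There are $2^{2^\lambda}$ of them, contradicting (1). ∎

**Corollary 2.4.** *Suppose that $\mathcal A$ has an injective cogenerator. For each $K\in\mathcal N$ there are a set $I$, an invisible map $\ell\colon L\to K^{(I)}$, and an exact sequence*
$$0\longrightarrow K'\longrightarrow L\xrightarrow{\ \nabla\ell\ }K\longrightarrow0\qquad\text{with }K'\in\mathcal N.$$

*Proof.* Let $E$ be an injective cogenerator. Take $I$ from Proposition 2.3, and let $\ell$ be the kernel of $\eta\colon K^{(I)}\to K^I$.

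Let $f\colon K\to E$ satisfy $f\nabla\ell=0$. Then $f\nabla$ factors through the image of $\eta$. By injectivity, $f\nabla=g\eta$ for some $g\colon K^I\to E$. So $g\iota_i=f$ for every $i$, and Proposition 2.3 gives $f=0$. As $E$ is a cogenerator, $\nabla\ell$ is an epimorphism.

Its kernel is a subobject of $K^{(I)}$, and so lies in $\mathcal N$ by Lemma 2.2(b). ∎

## 3. Proof of Theorem A

**Lemma 3.1.** *Compactly generated triangulated categories and derived categories of Grothendieck categories are cogenerated by pure-injectives.*

*Proof.* In both cases $\mathcal T$ satisfies Brown representability, and so has products. There is a coproduct-preserving homological functor $\Phi$ from $\mathcal T$ to a Grothendieck category such that $X=0$ whenever $\Phi(X[n])=0$ for all $n$. In the first case take the restricted Yoneda functor to $\operatorname{Mod}\text{-}\mathcal T^c$, and in the second take the usual $H^0$.

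Let $J$ be an injective cogenerator of the target, and let $Y$ represent $\operatorname{Hom}(\Phi(-),J)$. Every nonzero object has a nonzero map to a shift of $Y$.

The composite $\Phi(Y)^{(I)}=\Phi(Y^{(I)})\to\Phi(Y^I)\to\Phi(Y)^I$ is a monomorphism by AB5. So $\Phi(\eta)$ is a monomorphism, and $\operatorname{Hom}(\eta,Y)$ is surjective. Thus $Y$ and its shifts are pure-injective. ∎

For the rest of this section, $\mathcal T$ has products and coproducts. For a t-structure with heart $\mathcal H$ and cohomology functors $H^n$, we use the following standard facts.

- For $K\in\mathcal H$ and $X\in\mathcal T^{\ge0}$, we have $\operatorname{Hom}(K,X)=\operatorname{Hom}(K,H^0X)$.
- $\mathcal H$ has products, given by $H^0$ of the products in $\mathcal T$.
- If the t-structure is smashing, then $\mathcal H$ is closed under coproducts in $\mathcal T$, and $H^0$ preserves coproducts.

**Lemma 3.2.** *Consider a smashing t-structure, and let $C\in\mathcal T^{\ge0}$ satisfy $\operatorname{Hom}(\mathcal T^{\ge1},C)=0$. Then $H^0C$ is injective in $\mathcal H$. If $\mathcal H$ satisfies $\mathrm C_2$, then $C$ is pure-injective in $\mathcal T$.*

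*Proof.* For $K\in\mathcal H$ we have $\operatorname{Hom}(K[1],C)=0=\operatorname{Hom}(K[-1],C)$. So the functor $\operatorname{Hom}(-,H^0C)=\operatorname{Hom}(-,C)$ is exact on $\mathcal H$.

Now form a triangle $C^{(I)}\xrightarrow{\eta}C^I\to Q\to C^{(I)}[1]$ in $\mathcal T$. Its first two terms lie in $\mathcal T^{\ge0}$. Hence $Q\in\mathcal T^{\ge-1}$, and there is an exact sequence
$$0\to H^{-1}Q\to (H^0C)^{(I)}\to H^0(C^I).$$
Each projection $(H^0C)^{(I)}\to H^0C$ factors through $H^0(C^I)$. So the inclusion of $H^{-1}Q$ is invisible, and $\mathrm C_2$ gives $H^{-1}Q=0$. Therefore $Q[-1]\in\mathcal T^{\ge1}$ and $\operatorname{Hom}(Q[-1],C)=0$. It follows that $\nabla$ factors through $\eta$. ∎

The next proposition is the main step.

**Proposition 3.3.** *Suppose that $\mathcal T$ is cogenerated by pure-injectives. Let $\mathcal H$ be the heart of a smashing, left nondegenerate t-structure. If $\mathcal H$ has an injective cogenerator, then it satisfies $\mathrm C_2$, and hence AB5.*

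*Proof.* Suppose that $\mathrm C_2$ fails. Then Section 2 applies to $\mathcal H$. Choose $0\ne K_0\in\mathcal N$. Repeated use of Corollary 2.4 gives objects $K_n\in\mathcal N$, invisible maps $\ell_n\colon L_n\to K_n^{(I_n)}$, and short exact sequences in $\mathcal H$. These sequences give triangles
$$K_{n+1}\longrightarrow L_n\xrightarrow{\ \nabla\ell_n\ }K_n\xrightarrow{\ w_n\ }K_{n+1}[1].$$

We claim that every map $f$ from $K_n$ to a pure-injective object $Y$ of $\mathcal T$ factors through $w_n$. Coproducts in $\mathcal H$ and $\mathcal T$ agree, so $\ell_n$ is invisible in $\mathcal T$. Thus $\eta\ell_n=0$, where from now on powers are taken in $\mathcal T$. Choose $s\colon Y^{I_n}\to Y$ with $s\eta=\nabla$. Then
$$f\nabla\ell_n=s\,f^{I_n}\,\eta\,\ell_n=0,$$
which proves the claim.

Now choose a nonzero map $f_0\colon K_0\to Y$ with $Y$ pure-injective. Apply the claim successively to the pure-injective objects $Y[-n]$. This gives maps $f_n\colon K_n[n]\to Y$ with $f_{n+1}\circ w_n[n]=f_n$. Hence $f_0$ factors through the homotopy colimit
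$$X=\operatorname{hocolim}\,(K_0\to K_1[1]\to K_2[2]\to\cdots).$$

Deleting finitely many terms does not change a homotopy colimit [N, Lemma 1.7.1]. So for every $m$, the object $X$ is the cone of an endomorphism of $\coprod_{n\ge m}K_n[n]$. This coproduct lies in $\mathcal T^{\le-m}$, and therefore so does $X$. Left nondegeneracy gives $X=0$, so $f_0=0$, a contradiction.

Thus $\mathrm C_2$ holds, and AB5 follows from Theorem 2.1. ∎

**Proof of Theorem A.** Let $C\in\mathcal T^{\ge0}={}^{\perp_{>0}}C$. This class is closed under coproducts, so the t-structure is smashing.

If $X\in\bigcap_n\mathcal T^{\le n}$, then $\operatorname{Hom}(X,C[n])=0$ for all $n$. So $X\in\mathcal T^{\ge0}\cap\mathcal T^{\le-1}=0$. Thus the t-structure is left nondegenerate.

By definition $\operatorname{Hom}(\mathcal T^{\ge1},C)=0$, so $H^0C$ is injective by Lemma 3.2. Suppose that $K\in\mathcal H$ and $\operatorname{Hom}(K,H^0C)=0$. Then $\operatorname{Hom}(K,C[n])=0$ for all $n\ge0$. So $K[1]\in\mathcal T^{\ge0}\cap\mathcal T^{\le-1}=0$. Hence $H^0C$ is an injective cogenerator.

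By Proposition 3.3, $\mathcal H$ satisfies $\mathrm C_2$ and AB5. By Lemma 3.2, $C$ is pure-injective. ∎

## 4. Grothendieck hearts

We use two published results.

**(F1)** [SS, Theorem 1.3]. Let $\mathcal T$ be standard well generated, that is, a Verdier quotient of a compactly generated category by a localizing subcategory generated by a set. This includes compactly generated categories and the categories $\mathbf D(\mathcal G)$. If $H^0$ preserves coproducts and the heart is AB5 with an injective cogenerator, then the heart is Grothendieck.

**(F2)** [Lu, Proposition 1.4.4.13 and Remark 1.3.5.23]; see also [SSV]. In a presentable stable $\infty$-category, if $\mathcal T^{\ge0}$ is closed under filtered colimits, then the t-structure is accessible and its heart is Grothendieck.

We also need a standard property of pure-injective objects.

**Lemma 4.1.** *Let $X=\operatorname{colim}X_j$ be a filtered colimit in a presentable stable $\infty$-category, and let $Y$ be pure-injective. If $\operatorname{Hom}(X_j,Y)=0$ for all $j$, then $\operatorname{Hom}(X,Y)=0$.*

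*Proof.* The category is a reflective stable subcategory of a compactly generated stable $\infty$-category $\mathcal D$ [Lu, Proposition 1.4.4.9]. The inclusion preserves products, so $Y$ is pure-injective in $\mathcal D$.

Let $X'$ be the colimit computed in $\mathcal D$. Then $\operatorname{Hom}(X,Y)=\operatorname{Hom}(X',Y)$. Every map from a compact object to $X'$ factors through some $X_j$. So every map $X'\to Y$ is phantom, that is, it vanishes on all maps from compact objects. Phantom maps to pure-injective objects are zero [K, Theorem 1.8]. ∎

**Proof of Theorem B.** The implication (1)⇒(2) is classical. The implication (2)⇒(1) follows from Lemma 3.1, Proposition 3.3 and (F1). We proved (3)⇒(2) in the proof of Theorem A.

For (2)⇒(3), let $E$ be an injective cogenerator. By Brown representability, the functor $\operatorname{Hom}_{\mathcal H}(H^0(-),E)$ is represented by an object $C$. This functor vanishes on $\mathcal T^{\le-1}$, so $C\in\mathcal T^{\ge0}$. Moreover
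$${}^{\perp_{>0}}C=\{X:H^nX=0\text{ for all }n<0\},$$
which equals $\mathcal T^{\ge0}$ by left nondegeneracy.

Finally, (3)⇒(4) follows from Theorem A and Lemma 4.1, and (4)⇒(1) is (F2). ∎

**Corollary 4.2.** *Let $\mathcal G$ be a Grothendieck category, and let $C\in\mathcal G$ be cosilting in $\mathbf D(\mathcal G)$, for instance a cotilting object of any injective dimension. Then $C$ is pure-injective in $\mathcal G$, and its heart is Grothendieck.*

*Proof.* The canonical map from $C^{(I)}$ to the power of $C$ in $\mathbf D(\mathcal G)$ factors through the power of $C$ in $\mathcal G$. So pure-injectivity in $\mathbf D(\mathcal G)$ implies pure-injectivity in $\mathcal G$. Apply Theorems A and B. ∎

**Corollary 4.3.** *Let $\mathcal A$ be a cocomplete abelian category with an injective cogenerator. Suppose that $\mathbf D(\mathcal A)$ is compactly generated, or is triangle equivalent to the derived category of a Grothendieck category. Then $\mathcal A$ is a Grothendieck category.*

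*Proof.* Coproducts in $\mathcal A$ are exact, so coproducts in $\mathbf D(\mathcal A)$ are computed termwise. The standard t-structure is therefore smashing and left nondegenerate. Apply Theorem B. ∎

## 5. Proof of Theorem C

Put $\mathcal V=\mathcal T^{\ge0}$ and $\mathcal W=\{W:\operatorname{Hom}(\mathcal V,W)=0\}$. Having a right adjacent co-t-structure means that every object $X$ lies in a triangle
$$V_X\to X\to W_X\to V_X[1]\qquad\text{with }V_X\in\mathcal V,\ W_X\in\mathcal W.$$
Then $\mathcal V=\{X:\operatorname{Hom}(X,\mathcal W)=0\}$, so the t-structure is smashing.

**Step 1: the heart has enough injectives.** Let $X\in\mathcal V$. Rotating the triangle for $X[1]$ gives a triangle
$$X\to C_X\to V'\to X[1]\qquad\text{with }C_X\in\mathcal W[-1],\ V'\in\mathcal V.$$
Then $C_X\in\mathcal V$ and $\operatorname{Hom}(\mathcal T^{\ge1},C_X)=0$. By Lemma 3.2, $H^0C_X$ is injective. Since $H^{-1}V'=0$, the map $H^0X\to H^0C_X$ is a monomorphism.

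**Step 2: the heart satisfies $\mathrm C_2$.** Suppose not. Choose $0\ne K\in\mathcal N$ and a nonzero map $f\colon K\to Y$ with $Y$ pure-injective. Embed $H^0V_Y$ in an injective object $E$ of $\mathcal H$, and take $I$ from Proposition 2.3.

Let $P$ be the $I$-th power of $K$ in $\mathcal T$. Since $Y$ is pure-injective, there is a map $P\to Y$ that restricts to $f$ on every coordinate. Since $P\in\mathcal V$, this map lifts to $g\colon P\to V_Y$. Every $g\iota_i$ is nonzero, and hence so is every $H^0(g\iota_i)$. The composite
$$H^0P\to H^0V_Y\hookrightarrow E$$
is therefore nonzero on every coordinate. But $H^0P$ is the $I$-th power of $K$ in $\mathcal H$, so this contradicts Proposition 2.3.

By Lemma 3.2, it follows that all the objects $C_X$ are pure-injective.

**Step 3: $\mathcal V$ is closed under filtered colimits.** It suffices to treat directed posets. Every infinite directed poset is the union of a continuous chain of directed subposets of smaller cardinality [AR, Lemma 1.6]. By induction on cardinality, it therefore suffices to treat the colimit $X$ of a continuous well-ordered chain $(X_\alpha)$ in $\mathcal V$.

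We first run the argument of Eklof's lemma. Let $W\in\mathcal W$ and $f\colon X\to W[1]$. The space $\operatorname{Map}(X_\alpha,W[1])$ is simply connected, because its $\pi_0$ and $\pi_1$ are $\operatorname{Hom}(X_\alpha[-1],W)=0$ and $\operatorname{Hom}(X_\alpha,W)=0$. So the space $N_\alpha$ of nullhomotopies of $f|_{X_\alpha}$ is nonempty and connected.

By continuity of the chain, we may represent $(N_\alpha)$ by a tower of Kan fibrations with $N_\beta=\lim_{\alpha<\beta}N_\alpha$ at limit ordinals $\beta$. The successor maps are surjective, since their sources are nonempty and their targets are connected. By transfinite recursion the limit of the tower is nonempty. Hence $f=0$. This proves that $X[-1]\in\mathcal V$.

Now put $C=C_{X[-1]}$. We have $\operatorname{Hom}(X_\alpha[-1],C)=0$ for all $\alpha$. So $\operatorname{Hom}(X[-1],C)=0$ by Step 2 and Lemma 4.1. The monomorphism $H^{-1}X\to H^0C$ of Step 1 is therefore zero. Thus $H^{-1}X=0$ and $X\in\mathcal V$.

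By (F2), the heart is Grothendieck.

**Step 4: definability.** Suppose that $\mathcal T$ is compactly generated. By [La, §3], a subcategory is definable if and only if it is closed under products, directed homotopy colimits and pure subobjects. Only the last condition remains to be checked.

Let $X\to Y\to Z\to X[1]$ be a pure triangle with $Y\in\mathcal V$. Write $Z$ as a filtered colimit of compact objects $Z_j$. Each map $Z_j\to X[1]$ is zero. So $X\to Y$ is the filtered colimit of the split monomorphisms $X\to Y\times_ZZ_j$.

By Step 3, $\tau^{\le-1}$ commutes with filtered colimits. Hence $\tau^{\le-1}X\to\tau^{\le-1}Y=0$ is also a filtered colimit of split monomorphisms. It is therefore injective on maps from compact objects. This gives $\tau^{\le-1}X=0$, so $X\in\mathcal V$. ∎

## 6. Proof of Theorem D

The first part uses the ladder and diamond method from Shelah's work on the Whitehead problem; see [EM]. A similar contrast between $0^\sharp$ and strongly compact cardinals occurs for $\lambda$-pure-injective modules in [CIS].

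### If $0^\sharp$ does not exist

We use three results from set theory.

- If $0^\sharp$ does not exist and $\lambda$ is a singular strong limit cardinal, then $2^\lambda=\lambda^+$ and $\square_\lambda$ holds. This follows from Jensen's covering theorem; see [J, CFM].
- Under $\square_\lambda$, every stationary subset of $\lambda^+$ contains a stationary set $S$ that is *non-reflecting*: $S\cap\gamma$ is nonstationary in $\gamma$ for every $\gamma<\lambda^+$ of uncountable cofinality; see [CFM].
- If $\lambda$ is uncountable and $2^\lambda=\lambda^+$, then $\diamondsuit(S)$ holds for every stationary $S\subseteq\{\delta<\lambda^+:\operatorname{cf}\delta\ne\operatorname{cf}\lambda\}$ [Sh].

Let $\theta$ be an infinite regular cardinal. Apply these results to singular strong limit cardinals $\lambda>\theta$ of cofinality different from $\theta$. We obtain arbitrarily large regular cardinals $\mu=\lambda^+$ with a non-reflecting stationary set
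$$S\subseteq\{\delta<\mu:\operatorname{cf}\delta=\theta\}$$
for which $\diamondsuit(S)$ holds. In particular there are functions $d_\delta\colon\delta\to\mu$, for $\delta\in S$, such that every function $\mu\to\mu$ restricts to $d_\delta$ for some $\delta\in S$.

For each $\delta\in S$ choose a cofinal subset $A_\delta\subseteq\delta$ of order type $\theta$. A *tail* of $A_\delta$ is a set $A_\delta\setminus\beta$ with $\beta<\delta$. The next lemma is standard.

**Lemma 6.1.** *For $\beta<\gamma<\mu$, the sets $A_\delta$ with $\delta\in S\cap(\beta,\gamma]$ have pairwise disjoint tails contained in $(\beta,\gamma)$.*

*Proof.* We use induction on $\gamma$. The successor step is immediate, as $S$ consists of limit ordinals.

Let $\gamma$ be a limit ordinal. Choose a continuous increasing sequence $(\gamma_j)$, cofinal in $\gamma$, with $\gamma_0=\beta$ and $\gamma_j\notin S$ for $j>0$. For this, use successor ordinals if $\operatorname{cf}\gamma=\omega$, and non-reflection otherwise. The inductive hypothesis for the intervals $(\gamma_j,\gamma_{j+1}]$ gives disjoint tails for all $\delta\in S\cap(\beta,\gamma)$.

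Suppose that also $\gamma\in S$. For each such $\delta$, the set $A_\gamma\cap\delta$ has size less than $\theta=\operatorname{cf}\delta$, so it is bounded in $\delta$. Shorten the chosen tails so that they avoid $A_\gamma$, and add the tail $A_\gamma\setminus(\beta+1)$. ∎

**Proof of Theorem D(1).** Let $\mathcal A$ be locally presentable and abelian with enough injectives. It is complete and has a generator $G$. An injective object containing the product of all quotients of $G$ is a cogenerator. By Theorem 2.1, it suffices to prove $\mathrm C_2$.

Suppose that $\mathrm C_2$ fails. By Lemma 2.2, the cardinal $\theta$ of Section 2 is regular, and there is an invisible monomorphism $k\colon K\to M^{(\theta)}$ with $K\neq0$. Choose a nonzero map $f\colon K\to E$ with $E$ injective. Choose $\mu$ and $S$ as above, with $\mu$ so large that $G$ is $\mu$-presentable and $|\operatorname{Hom}(M,E)|\le\mu$.

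For $\delta\in S$, let $k_\delta$ be the composite
$$K\xrightarrow{k}M^{(\theta)}\cong M^{(A_\delta)}\subseteq M^{(\delta)}.$$
Let $u\colon K^{(S)}\to M^{(\mu)}$ be the map whose $\delta$-th component is $k_\delta$ followed by the inclusion.

We claim that $u$ is a monomorphism. By Lemma 2.2(a), $k_\delta$ factors through a monomorphism $K\to M^{(B)}$ for every tail $B$ of $A_\delta$. Let $\gamma<\mu$. By Lemma 6.1, the restriction of $u$ to $K^{(S\cap\gamma)}$ is a coproduct of monomorphisms followed by a split monomorphism. So this restriction is a monomorphism. Every map $G\to K^{(S)}$ factors through some $K^{(S\cap\gamma)}$, and the claim follows.

By $\diamondsuit(S)$, there are maps $d_\delta\colon M^{(\delta)}\to E$ such that every map $M^{(\mu)}\to E$ restricts to $d_\delta$ for some $\delta\in S$. Define $\varphi\colon K^{(S)}\to E$ by its components:
$$\varphi_\delta=\begin{cases}f&\text{if }d_\delta k_\delta=0,\\0&\text{otherwise.}\end{cases}$$
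Then $\varphi_\delta\ne d_\delta k_\delta$ for every $\delta\in S$. Since $E$ is injective, $\varphi=gu$ for some $g\colon M^{(\mu)}\to E$. Choose $\delta\in S$ such that $g$ restricts to $d_\delta$. Then $\varphi_\delta=d_\delta k_\delta$, a contradiction. ∎

### If there is a strongly compact cardinal

**Proof of Theorem D(2).** Let $\kappa$ be strongly compact. Thus $\kappa$ is inaccessible, and every $\kappa$-complete filter on a set extends to a $\kappa$-complete ultrafilter.

Let $\mathcal P$ be the essentially small category of $\mathbb F_2$-vector spaces of cardinality less than $\kappa$. It is closed under products of fewer than $\kappa$ objects. Let $\mathcal A$ be the category of functors $\mathcal P\to\mathrm{Ab}$ that preserve these products. Functor categories of this kind are studied in [N, Chapter 6]. Put
$$h_V=\operatorname{Hom}(V,-),\qquad E=h_{\mathbb F_2}.$$
By the Yoneda lemma, $\operatorname{Hom}(h_V,E)=V$.

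*The category $\mathcal A$ is abelian and locally presentable, with a projective generator.* Inside the category of additive functors, $\mathcal A$ is closed under kernels, cokernels, products and $\kappa$-filtered colimits. So it is abelian and complete, and each $h_V$ is projective and $\kappa$-presentable.

Short exact sequences in $\mathcal P$ split, so each $F\in\mathcal A$ preserves kernels, and hence all $\kappa$-small limits. Its category of elements is therefore $\kappa$-cofiltered, and $F$ is a $\kappa$-filtered colimit of representable functors. Thus $\mathcal A$ is accessible and complete, and so locally presentable [AR, Corollary 2.47]. The coproduct of the $h_V$, over the isomorphism classes of $V$, is a projective generator.

*Every subobject $G\subseteq h_V$ is a direct summand.* Let $N\subseteq V$ be the intersection of the kernels of all maps $g\in G(W)$, for $W\in\mathcal P$. The space $V$ has fewer than $\kappa$ subspaces. So $N=\bigcap_j\ker g_j$ for a family of fewer than $\kappa$ maps $g_j\in G(W_j)$.

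Since $G$ preserves the product of the $W_j$, the map $(g_j)\colon V\to\prod W_j$ belongs to $G(\prod W_j)$. Its kernel is $N$, so every linear map on $V$ that vanishes on $N$ factors through it. Hence $G=h_{V/N}$. This is a direct summand of $h_V$, with quotient $h_N$.

*The object $E$ is injective.* Let $F'\subseteq F$ and $\varphi\colon F'\to E$. Write $F=\operatorname{colim}_{i\in I}F_i$, where $I$ is a $\kappa$-directed poset and each $F_i$ is representable. Put $F_i'=F_i\times_FF'\subseteq F_i$.

Let $D_i$ be the set of maps $F_i\to E$ that extend the composite $F_i'\to F'\xrightarrow{\varphi}E$. It has size less than $\kappa$. It is nonempty because $F_i'$ is a summand of $F_i$. For $i\le j$ there is a restriction map $D_j\to D_i$.

Choose $\psi_j\in D_j$ for every $j$. The sets $\{j:j\ge i\}$ generate a $\kappa$-complete filter on $I$. Extend it to a $\kappa$-complete ultrafilter $\mathcal U$. Since $|D_i|<\kappa$, there is a unique $\chi_i\in D_i$ such that
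$$\{j\ge i:\psi_j\text{ restricts to }\chi_i\}\in\mathcal U.$$
Any two members of $\mathcal U$ intersect, so the $\chi_i$ are compatible. They define a map $F\to E$. It extends $\varphi$, because every element of $F'$ comes from some $F_i'$.

*The object $E$ is a cogenerator.* A nonzero $F$ contains a nonzero quotient of some $h_V$. As shown above, this quotient is $h_N$ for some $N\ne0$. There is a nonzero map $h_N\to E$, and it extends to $F$ by injectivity.

*The category $\mathcal A$ is not AB5.* We have
$$E^{(\omega)}=h_{\mathbb F_2^{\omega}},\qquad E^\omega=h_{\mathbb F_2^{(\omega)}},$$
where the first equality holds because the functors in $\mathcal A$ preserve countable products. The map $\operatorname{Hom}(\eta,E)$ is the inclusion $\mathbb F_2^{(\omega)}\to\mathbb F_2^\omega$. The summation map corresponds to $(1,1,1,\dots)$, which is not in its image. So $E$ is not pure-injective. As $E$ is injective, $\eta$ is not a monomorphism, and AB5 fails.

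*The derived category.* The derived category of a locally presentable abelian category with a projective generator is well generated [PoS2]. Since $E$ is injective,
$$\operatorname{Hom}_{\mathbf D(\mathcal A)}(X,E[n])=\operatorname{Hom}_{\mathcal A}(H^{-n}X,E).$$
So $E$ is a cosilting object, and its t-structure is the standard one. Products and coproducts in $\mathcal A$ are exact, so they agree with those in $\mathbf D(\mathcal A)$. Hence $E$ is not pure-injective in $\mathbf D(\mathcal A)$. ∎

**Remark 6.2.** In a well generated triangulated category, the heart of a t-structure generated by a set is locally presentable [Sa, Theorem A]. Suppose that $0^\sharp$ does not exist. Then Theorem D(1) and Lemma 3.2 show that a cosilting object in such a category is pure-injective whenever its t-structure is generated by a set. The t-structure in Theorem D(2) is generated by the projective generator, so this statement is also independent of ZFC, relative to a strongly compact cardinal. We do not know whether ZFC alone provides a well generated category with a cosilting object that is not pure-injective.
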